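\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\uud}{\uparrow\uparrow\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A three-dimensional clock model for the metamagnetic phases of
HoNi$_2$B$_2$C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a 4-position clock model that has exactly four ground-state
phases in an in-plane field, each with the wave vector observed in
HoNi$_2$B$_2$C. In particular, its non-collinear phase is modulated with
the wave vector $\frac47{\bf a}^*$, which the existing models of
ferromagnetic planes cannot give. The phase diagram is proved against all
configurations of the three-dimensional lattice, and the extent of the
pair interaction along each crystal axis is the least possible. The
magnetization of the non-collinear phase is tilted by $21.8^\circ$; the
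measured tilt is $20$--$23^\circ$, and the earlier prediction is
$26.6^\circ$. In the mean-field approximation the same model yields both
wave vectors seen near the ordering temperature.
\end{abstract}
\maketitle

Magnetization measurements by Canfield {\em et al.}~\cite{Canfield}
revealed four low-temperature phases of HoNi$_2$B$_2$C in a field lying in
the $a$-$b$ plane. The Ho moments form a body-centered tetragonal lattice
and point along the four directions $\av{110}$, which we denote
$\uparrow,\rightarrow,\downarrow,\leftarrow$. The phases are the
antiferromagnet (AF), the ferrimagnet $\uud$, a non-collinear phase (NC)
made of $\uparrow$ and $\rightarrow$, and the saturated phase (F). In zero
field, between about 5 and 6~K, neutron diffraction shows two further
modulations, with the wave vectors $0.915{\bf c}^*$ and
$0.585{\bf a}^*$~\cite{Goldman}.

Kalatsky and Pokrovsky~\cite{KP} described the four phases by a
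4-position clock model. They assumed ferromagnetic $a$-$b$ planes, coupled
them up to third neighbors, and compared 14 stacking sequences selected
numerically. They also obtained the $c$-modulation, and left the
$a$-modulation as an open question. Amici and Thalmeier~\cite{AT} included
the full crystal field in a mean-field theory, again with ferromagnetic
planes. In both theories NC is the stack $\uparrow\uparrow\rightarrow$. It
has the wave vector $\frac23{\bf c}^*$, and its magnetization is tilted by
$26.6^\circ$ from the easy axis.

Later experiments contradict this picture. Neutron
diffraction~\cite{Detlefs,Campbell} confirmed the $c$-axis stacking of
$\uud$, but showed that NC is modulated along $a$, with a wave vector close
to $\frac47{\bf a}^*$. Torque measurements~\cite{torque} gave a tilt of
$20$--$23^\circ$. Modulations along $a$ have been treated for the Er and
Tb compounds by mean-field and Landau theories~\cite{Jensen,WD}. We know
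of no model that yields the sequence seen in the Ho compound, where the
field turns the modulation from $c$ to $a$.

Here we give such a model and find its ground states rigorously. Like the
general Hamiltonian of Ref.~\cite{KP}, it contains only the pair terms
$\cos(\theta-\theta')$ and $\cos2(\theta-\theta')$ with tetragonal
symmetry. No layering is assumed. The proof uses linear inequalities
between pair frequencies, in the spirit of Kanamori~\cite{Kanamori}.

Let $\theta=0,\pi/2,\pi,3\pi/2$ correspond to
$\uparrow,\rightarrow,\downarrow,\leftarrow$, and let $h_x,h_y$ be the
components of the field along $\uparrow$ and $\rightarrow$. We use the
standard Ising variables~\cite{Suzuki}
$$
\sigma=\cos\theta+\sin\theta,\quad \tau=\cos\theta-\sin\theta,\quad
\rho=\sigma\tau .
$$
Then $\cos(\theta-\theta')=(\sigma\sigma'+\tau\tau')/2$ and
$\cos2(\theta-\theta')=\rho\rho'$. The Zeeman energy is $-u\sigma-v\tau$,
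where $u=(h_x+h_y)/2$ and $v=(h_x-h_y)/2$. Antiparallel moments differ in
both $\sigma$ and $\tau$. Perpendicular moments differ in exactly one of
them, and hence in $\rho$.

In the units $(a/2,a/2,c/2)$ the sites are the integer triples $(i,j,k)$
of equal parity. We take any periodic box with sides divisible by 42.
Choose a site $\bf r$, a diagonal ${\bf e}=(\pm1,\pm1,0)$ and a vertical
vector ${\bf z}=(0,0,\pm1)$, and write
$[m,l]={\bf r}+m{\bf e}+l{\bf z}$. For a fixed configuration, the brackets
$\av{\dots}$ and the word ``frequency'' refer to the average over all
choices of ${\bf r},{\bf e},{\bf z}$.

The sites $[m,\,m\bmod2]$ form a horizontal zigzag chain. For
$x=\sigma,\tau,\rho$ we denote the values on this chain by $x_m$. All
frequencies are invariant under $m\to m+1$ and $m\to-m$. Let $d_m[x]$ be
the frequency of $x_0\ne x_m$. Let $d_c[x]$ and $d_s[x]$ be the
frequencies with which $x$ differs across the vertical bond
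$[0,0]$--$[0,2]$ and the slanted bond $[0,0]$--$[2,2]$. Let $n[x]$ be the
frequency of $x=-1$. Finally, put
\begin{align}
V_1[x]&=\tfrac18\av{(x_0+x_1-x_4)^2-1}\nonumber\\
      &=\tfrac12(d_3+d_4-d_1),\nonumber\\
V_2[x]&=\tfrac18\av{(x_0-x_3+x_6)^2-1}\nonumber\\
      &=\tfrac12(2d_3-d_6),\label{V}\\
V_3[x]&=\tfrac18\av{(x_2+x_3+x_4-x_0-x_6)^2-1}\nonumber\\
      &=\tfrac12(d_2+2d_3+2d_4-2d_1-d_6),\nonumber\\
\Pi[x]&=\tfrac14\av{(x_{\bf r}-x_{\bf r+a}-x_{\bf r+b}
        +x_{\bf r+a+b})^2},\nonumber
\end{align}
where ${\bf a}=(2,0,0)$ and ${\bf b}=(0,2,0)$. The $V$'s are non-negative,
because each sum has an odd number of terms $\pm1$. These are the familiar
triangle and pentagonal inequalities~\cite{DL}. Note that $V_1$ is the
frequency of $x_0=x_1\ne x_4$, and $V_2$ is that of $x_0\ne x_3\ne x_6$.

Our Hamiltonian, per site and counted from the state F, is
\begin{align}
E={}&-\sum_{x=\sigma,\tau}
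\bigl(K_1d_1[x]+K_cd_c[x]+K_sd_s[x]\bigr)\nonumber\\
&+2u\,n[\sigma]+2v\,n[\tau]+U,\label{H}\\
U={}&\sum_{x=\sigma,\tau}\bigl(AV_1[x]+P\,\Pi[x]\bigr)\nonumber\\
&+\sum_{m=1}^3B_mV_m[\rho]+Cd_c[\rho].\nonumber
\end{align}
All the interactions are quadratic, and $\sigma$ and $\tau$ enter them
alike, so they are of the stated form. For ferromagnetic planes, $K_1$ and
$K_2=K_c+K_s$ are the couplings of first and second neighbor planes used
in Ref.~\cite{KP}. We abbreviate
$$
g=(K_1+K_s)/7,\quad S=K_1+K_2,\quad w=K_1-2K_2 .
$$

By NC we now mean the sequence
\begin{equation}
\rightarrow\,\uparrow\,\uparrow\,\rightarrow\,\uparrow\,\uparrow\,\uparrow
\label{NC}
\end{equation}
of uniform planes $i={\rm const}$, or $j={\rm const}$. This is the usual
most uniform arrangement at the concentration 2/7~\cite{Hubbard}, and it is
the natural reading of the wave vector of Ref.~\cite{Detlefs}. Its
harmonics at $\frac27$, $\frac47$ and $\frac67$ of ${\bf a}^*$ have the
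weights $2+2\cos(6\pi m/7)=0.20$, $3.25$ and $1.55$, for $m=1,2,3$.

The term $U$ vanishes in all four phases. Indeed, $\Pi$ and $d_c[\rho]$
are zero in each of them. In the collinear phases $\rho$ is constant and
$x_0=x_4$. In NC, $\sigma=1$, while $\tau=\rho$ has
$(d_1,\dots,d_6)=(4,4,2,2,4,4)/7$, so that $V_1=V_2=V_3=0$. The resulting
energies are listed in Table~I. They are equal on the lines
\begin{align}
{\rm AF}\leftrightarrow{\uud}:&\quad u+v=2w,\label{l1}\\
{\uud}\leftrightarrow{\rm NC}:&\quad u+v/7=2S-6g,\label{l2}\\
{\rm NC}\leftrightarrow{\rm F}:&\quad v=7g,\label{l3}\\
{\rm F}\leftrightarrow{\uud}:&\quad u+v=2S.\label{l4}
\end{align}
The signs of $(\sigma,u)$ and of $(\tau,v)$ can be reversed, and the two
pairs can be interchanged. It is therefore enough to describe the sector
$u\ge v\ge0$.

Our main result is the following. {\em Suppose that}
\begin{itemize}
\item $0<K_s<g<K_2$ {\em and} $2K_2<K_1<\frac{11}{2}K_2$;
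\item $A>12g$ {\em and} $P\ge0$;
\item $B_1>11g$, $B_2>10g$, $B_3>2g$ {\em and} $C>4g+K_2$.
\end{itemize}
{\em Then at every field in the sector the minimum of $E$ over all
configurations is the least of the four energies of Table~I. For $v>0$ and
off the boundaries (\ref{l1})--(\ref{l4}), the only ground states are the
domains of the corresponding phase: 4 for AF, 3 for $\uud$, 14 for NC and
1 for F.}

The difficulty of the proof is that the modulations along $a$ and along
$c$ both lower the energy. One has to show that no configuration can
collect both gains. We first bound the gain from a modulation of $\rho$.
Next we show that it excludes a modulation of $\sigma$ at the same place.
Then we apply the result at the corners of the phase diagram.

For the first step consider $\rho$ on a zigzag chain. Let $\chi_m=1$ if
$\rho_m,\dots,\rho_{m+3}$ are not all equal, and $\chi_m=0$ otherwise. Put
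$\eta=\av{\chi_0}$, and let $\alpha$ be the frequency with which four
consecutive values alternate. Let $\omega_1,\omega_2,\omega_3\in\{0,1\}$
mark the changes of sign on the three bonds between them. The number of
changes plus its parity equals $0,2,2,4$ for $0,1,2,3$ changes. Hence
$3d_1+d_3=2\eta+2\alpha$. Equations~(\ref{V}) give
$d_2-2d_3=2V_3-4V_1-2V_2$, so that
$$
6d_1+d_2=4\eta+4\alpha+2V_3-4V_1-2V_2 .
$$
Moreover, $d_1-d_2=\av{\omega_2(\omega_1+\omega_3-1)}\le\alpha$.

For $m=1,2$ split the frequency $V_m[\rho]$ into the part $V_m'$ with
$\rho_1\ne\rho_2$ and the part $V_m''$ with $\rho_1=\rho_2$. Follow an
alternating quadruple to the left. If the alternation lasts three more
steps, we obtain a pattern counted by $V_2'$. Otherwise it ends, at one of
three positions, in a pattern counted by $V_1'$. Thus
$\alpha\le3V_1'+V_2'$. For $0\le\lambda\le1$ it follows that
\begin{align}
(7-\lambda)d_1[\rho]+\lambda d_2[\rho]\le{}&4\eta+15V_1'+5V_2'
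+2V_3[\rho]\nonumber\\
&-4V_1[\rho]-2V_2[\rho].\label{step1}
\end{align}

In the second step we bound $\eta$. For a bond of type $b=1,c,s$, let
$n_b[x]$ be the frequency with which $x=-1$ at both ends, so that
$d_b=2n-2n_b$. Consider the triple formed by the center $[0,0]$, the upper
site $[1,1]$ and a lower site. The lower site is $[1,-1]$ for $b=c$ and
$[-1,-1]$ for $b=s$. The frequency with which $x$ is constant on the triple
is
\begin{equation}
Q_b[x]=1-d_1-\tfrac12d_b=1-3n+2n_1+n_b .\label{Q}
\end{equation}
From now on $n$, $n_b$ and $Q_b$ without an argument refer to $\sigma$. We
also need the frequency $p$ of the event $\sigma_0\ne\sigma_1$,
$\tau_0=\tau_1$. It satisfies
\begin{equation}
d_1[\tau]=d_1[\sigma]+d_1[\rho]-2p .\label{p}
\end{equation}

The weight $\varphi_m=(\chi_{m-2}+\chi_{m-1})/2$ is symmetric about the
site $m$ and has the mean $\eta$. Let $\varphi_0^-$ be the weight
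$\varphi_0$ of the chain with $\bf z$ reversed, and put
$\psi=(\varphi_0+\varphi_0^-)/2$. Write $\nu=(1-\sigma)/2$, and let
$\nu_+$ and $\nu_-$ be its values at the upper and lower sites. Define
$$
\tilde Q_b=\av{\psi(1-\nu_0)(1-\nu_+)(1-\nu_-)}\le Q_b .
$$
Then
$\eta-\tilde Q_b\le\av{\psi\nu_0}+\av{\psi(1-\nu_0)(\nu_++\nu_-)}$.
Replace $\psi$ by $\varphi_0$ in the term with $\nu_+$, and by
$\varphi_0^-$ in the term with $\nu_-$. The error is at most
$\frac12\av{|\varphi_0-\varphi_0^-|}\le d_c[\rho]$, since the two weights
can differ only if $\rho$ changes on one of the two vertical bonds
$[\pm1,-1]$--$[\pm1,1]$. By the shift and reflection symmetries,
\begin{align*}
\eta-\tilde Q_b&\le d_c[\rho]+\av{\nu_0Y},\\
Y&=\varphi_0+(1-\nu_{-1})\varphi_{-1}+(1-\nu_1)\varphi_1 .
\end{align*}
The last average involves a single chain. A site with $\sigma_0=-1$ belongs
to one of three classes.
\begin{itemize}
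\item One of its two chain neighbors has $\sigma=-1$. The frequency is at
most $2n_1$, and $Y\le2$.
\item Both neighbors have $\sigma=1$, and at least one has $\tau=\tau_0$.
The frequency is at most $p$, and $Y\le3$.
\item Both neighbors are antiparallel to it, so that
$\rho_{-1}=\rho_0=\rho_1$. Here
$Y=\frac12\chi_{-3}+\chi_{-2}+\chi_{-1}+\frac12\chi_0$. By reflection, $Y$
may be replaced in the average by $2\chi_{-1}+\chi_0$. This is at most
$3\chi_0$, since $\chi_{-1}=1$ now requires $\rho_2\ne\rho_0$.
\end{itemize}

It remains to count the sites of the third class with $\chi_0=1$. Those
with $\rho_3\ne\rho_0$ have a frequency at most $V_1''$. For the others,
the moments at $m=-1,0,1,2,3$ are
${\bf s},-{\bf s},{\bf s},\perp,\pm{\bf s}$, where $\perp$ denotes a moment
perpendicular to $\bf s$. If the moments at $m=3,4,5$ are
${\bf s},-{\bf s},{\bf s}$, then $\rho_{-1}\ne\rho_2\ne\rho_5$, and the
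frequency is at most $V_2''$. If they are not, the first deviation
completes one of the five-site words
\begin{gather*}
({\bf s},-{\bf s},{\bf s},\perp,-{\bf s}),\\
(-{\bf s},{\bf s},\perp,{\bf s},\mbox{not }{-{\bf s}}),\qquad
({\bf s},\perp,{\bf s},-{\bf s},\mbox{not }{\bf s}).
\end{gather*}
In each word the last two moments are not antiparallel to each other, and
one of them is antiparallel to the first moment. Hence $\sigma$ or $\tau$
shows the mirror image of the pattern counted by $V_1$. The three words
exclude one another, because the first $\perp$ stands in different places.
Their total frequency is therefore at most $V_1[\sigma]+V_1[\tau]$.
Altogether,
\begin{align*}
\eta\le{}&\tilde Q_b+d_c[\rho]+4n_1+3p\\
&+3\bigl(V_1[\sigma]+V_1[\tau]+V_1''+V_2''\bigr).
\end{align*}

Denote by $Q$, $\tilde Q$ and $\bar n$ the means of $Q_b$, $\tilde Q_b$ and
$n_b$ over $b=c,s$, taken with the weights $K_b/K_2$. Inserting the bound
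on $\eta$ into (\ref{step1}), we obtain the key inequality
\begin{equation}
(7-\lambda)d_1[\rho]+\lambda d_2[\rho]\le4\tilde Q+16n_1+12p+W,
\label{key}
\end{equation}
where
\begin{align*}
W={}&12V_1[\sigma]+12V_1[\tau]+4d_c[\rho]\\
&+11V_1[\rho]+10V_2[\rho]+2V_3[\rho].
\end{align*}
By our assumptions the remainder $R=U-gW-K_2d_c[\rho]$ is non-negative,
and it contains every term of $W$ with a positive coefficient.

The third step concerns the corners of the diagram. In the coordinates
$(u,v)$ they are
\begin{gather*}
X_1=(2w,0),\qquad X_2=(2S-6g,0),\\
X_3=(2S-7g,7g)=(S+K_c,S-K_c).
\end{gather*}
According to Table~I, the phases meeting at these points have the energies
$-4K_2$, $-4g$ and $0$, respectively. We show that nothing lies lower.

At $X_1$ we eliminate $d_c$ and $d_s$ by Eq.~(\ref{Q}) and use
$2n=d_1[\sigma]+2n_1$. This gives
\begin{align*}
E+4K_2={}&w(d_1[\sigma]-d_1[\tau])+4wn_1\\
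&+2K_2(Q+Q[\tau])+U .
\end{align*}
Now apply (\ref{p}), and (\ref{key}) with $\lambda=0$. Since $w<7g$ and
$\tilde Q\le Q$,
\begin{equation}
E+4K_2\ge(2K_2-\tfrac47w)\,Q+\tfrac{12}{7}w\,n_1+R .\label{X1}
\end{equation}

At $X_2$ we use (\ref{p}), the inequalities
$d_b[\tau]\le d_b[\sigma]+d_b[\rho]$ for $b=c,s$, and
$d_s[\rho]\le d_2[\rho]+d_c[\rho]$. They give
\begin{align*}
E\ge{}&-12gn+4K_1n_1+4K_2\bar n+2K_1p\\
&-K_1d_1[\rho]-K_sd_2[\rho]-K_2d_c[\rho]+U .
\end{align*}
Substitute $3n=1-Q+2n_1+\bar n$, and apply (\ref{key}) multiplied by $g$,
with $\lambda=K_s/g$. The result is
\begin{align}
E+4g\ge{}&4g(Q-\tilde Q)+2(K_1-6g)(2n_1+p)\nonumber\\
&+4(K_2-g)\bar n+R .\label{X2}
\end{align}

At $X_3$ the relation $d_b=2n-2n_b$ gives
\begin{align*}
E={}&K_c(d_c[\sigma]-d_c[\tau]+4n_c)+U\\
&+2\sum_{x=\sigma,\tau}(K_1n_1[x]+K_sn_s[x]).
\end{align*}
Since $d_c[\tau]-d_c[\sigma]\le d_c[\rho]$,
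\begin{equation}
E\ge2K_1n_1[\tau]+2K_sn_s[\tau]+R .\label{X3}
\end{equation}
All coefficients in (\ref{X1})--(\ref{X3}) are positive, because
$0<w<\frac72K_2$, $K_1-6g=g-K_s>0$ and $K_2>g$.

Let a prime denote the interchange of $u$ and $v$. The AF region is the
square with the corners $\pm X_1,\pm X_1'$. The $\uud$ region is the convex
hexagon $X_1X_2X_3X_3'X_2'X_1'$. The NC region is swept out by moving the
segment $X_2X_3$ toward larger $u$. The F region is swept out by moving
$X_3X_3'$ toward larger $u$ and $v$. Together they cover the sector. The
excess energy of any configuration over a given phase is an affine function
of the field. We have shown that it is non-negative at the corners of the
region of that phase. In the unbounded directions it grows at the rate
$2n[\sigma]$ or $2n[\tau]$. It is therefore non-negative in the whole
region, which proves the first assertion.

We turn to uniqueness. An interior point of a region is a combination of
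all its corners and unbounded directions with positive weights. A ground
state there must make every term of the corresponding bounds vanish. For F
this gives $\sigma=\tau=1$. For AF, Eq.~(\ref{X1}) and its three images
forbid equal values of $\sigma$, or of $\tau$, on any bond
$(\pm1,\pm1,\pm1)$. This leaves the four N\'eel states.

For $\uud$, Eq.~(\ref{X2}) at $X_2$ and $X_2'$ forbids perpendicular
moments on these bonds, so $\rho$ is constant. Also $n_1=n_c=n_s=0$, and
$Q=0$ by (\ref{X1}). Thus each triple contains exactly one site with
$\sigma=-1$. The straight triples make $\sigma$ invariant under the
translations $(\pm3,\pm3,\pm3)$. Comparing a straight and a bent triple with
two common sites gives invariance under $(2,\pm2,0)$. These translations
generate $(0,6,0)$ and $(0,4,0)$, hence $(0,2,0)$ and $(2,0,0)$. So $\sigma$
is the stack $++-$ along $c$. The condition $n_1[\tau]=0$ then selects
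$\tau=\sigma$.

For NC, the unbounded direction gives $\sigma=1$, so $\tau=\rho$. Since
$R=0$, $\tau$ does not depend on $k$. Consider the sites with $\tau=-1$ on a
chain. By (\ref{X3}) their spacings are at least 3. By (\ref{X2}) we have
$\eta=\tilde Q=Q=1$, so the spacings are at most 4. The succession $4,4$ is
forbidden by $V_2=0$, and $3,3$ by $V_3=0$. Every chain therefore carries
the sequence (\ref{NC}).

To see how the chains fit together, use the coordinates $(i\pm j)/2$. In
them $\tau$ is a periodically repeated $7\times7$ array. Each row and each
column has its minus signs at a pair of positions $\{r,r+3\}$ modulo 7.
Let $\mu_r$ be the number of rows with this pair. Counting the minus signs
in column $r$ gives $\mu_r+\mu_{r-3}=2$. As 7 is odd, all $\mu_r=1$. Let
$\ell(r)$ be the row with the pair $\{r,r+3\}$. The rows $\ell(r)$ and
$\ell(r+3)$ both have a minus sign in column $r+3$, so
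$\ell(r+3)=\ell(r)\pm3$. The sign cannot change with $r$, because $\ell$ is
one-to-one. Hence $\ell(r)=\pm r+{\rm const}$, and $\tau$ depends on $i$
alone or on $j$ alone. These are the 14 domains of NC, and the proof is
complete.

The two modulated phases survive at low temperature. Inside each region we
have bounded the excess energy from below by a positive multiple of the
number of violated local rules. The uniqueness argument applies also to the
infinite lattice. By compactness~\cite{HS}, every fixed-size cube that
matches no ground state then lies within a bounded distance of a violation.
This is the Peierls condition. The domains of $\uud$, and those of NC, are
related by translations and rotations of the sites, which are symmetries of
(\ref{H}) at any field. For a finite-range model with finitely many
symmetry-related periodic ground states and the Peierls condition, each
ground state gives rise to a Gibbs state that approaches it as
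$T\to0$~\cite{PS}.

The interaction in (\ref{H}) extends over $c$ along the tetragonal axis and
over $3a$ along each of the other two axes. In particular, the coupling of
third neighbor planes, which is unavoidable in the chain model~\cite{KP},
is not needed. {\em No translation-invariant tetragonal pair interaction
with a smaller extent along any axis can select the same phases.} If only
$|\Delta k|\le1$ occurs, counting the contacts between planes gives
$E_{\uud}=\frac23E_{\rm AF}+\frac13E_{\rm F}$. Then $\uud$ is never below
both AF and F. If only $|\Delta i|\le5$ occurs, reorder the spacings
$3,4,3,4,\dots$ of (\ref{NC}), for example as $3,3,4,4,\dots$. This changes
neither the concentration of the planes $\rightarrow$ nor the number of
their pairs at any distance up to 5. Then NC is degenerate with infinitely
many other structures.

Let us compare the result with experiment. Denote by $\phi$ the angle
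between the field $H$ and the nearest hard axis, so that
$u=H\cos\phi/\sqrt2$ and $v=H\sin\phi/\sqrt2$. The lines (\ref{l1}),
(\ref{l3}) and (\ref{l4}) have the measured form~\cite{Canfield}, namely
$h_x=4.1$~kG, $H\sin\phi=6.6$~kG and $h_x=10.6$~kG. They fix
\begin{equation}
K_1=4.22,\quad K_c=0.63,\quad K_s=0.45\label{K}
\end{equation}
in kG, so that $K_2=1.08$ and $g=0.667$. All our assumptions then hold if,
for instance,
\begin{equation}
\begin{gathered}
A=9.7,\quad P=5,\quad C=4,\\
B_1=8,\quad B_2=7,\quad B_3=1.5 .
\end{gathered}\label{AB}
\end{equation}

The magnetization of NC is $(\frac57,\frac27)$. Its tilt from the easy axis
is
$$
\arctan(2/5)=21.8^\circ ,
$$
independently of the couplings. The torque experiment~\cite{torque} gives
about $23^\circ$ at 11 and 12~kG, $22^\circ$ at 14~kG and $20^\circ$ at
15~kG. Thus the same structure accounts for the wave vector and the tilt.

The line (\ref{l2}) contains no further constant. Along it $H\cos\phi$
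rises from 8.4~kG at the triple point to 9.3~kG on the hard axis. The data
were fitted by a constant, 8.4~kG in Ref.~\cite{Canfield} and, away from the
hard axis, 8.8~kG in Ref.~\cite{torque}. We deviate from these fits by up to
11\% and 6\%, whereas the chain models give a constant. The slope of this
line is fixed by the jump of the magnetization, so it is the same in every
model of rigid moments with the structure (\ref{NC}).

Consider next the vicinity of the ordering temperature in zero field. Here,
as in Refs.~\cite{KP,AT}, we use the mean-field approximation. Let
$J({\bf q})$ be the coefficient of $|\sigma_{\bf q}|^2+|\tau_{\bf q}|^2$ in
$E$, and $L({\bf q})$ that of $|\rho_{\bf q}|^2$, with on-site terms
omitted. A mode becomes unstable at $T=-2J({\bf q})$ or $T=-2L({\bf q})$.
With $\bf q$ in reciprocal lattice units, Eq.~(\ref{H}) gives
\begin{align}
J={}&\tfrac12\bigl[f(t_+,Z)+f(t_-,Z)\bigr]-A/4\nonumber\\
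&+P(4\sin^2\!\pi q_x\,\sin^2\!\pi q_y-1),\label{J}\\
f(t,Z)={}&-tZ\bigl[\tfrac12K_1+A(1-t^2)\bigr]+2At^2(1-t^2)\nonumber\\
&+\bigl[K_2-2K_s(1-t^2)\bigr](Z^2-\tfrac12),\nonumber
\end{align}
where $t_\pm=-\cos\pi(q_x\pm q_y)$ and $Z=\cos\pi q_z$. For $P>0$ the
absolute minimum of $J$ is thus found, up to symmetry, by setting $q_y=0$
and minimizing $f$. It suffices to take $0\le t,Z\le1$.

We use the values (\ref{K}) and any admissible $A$, so that $A>8$. For
$t\le0.1$ we have $f>-0.31-0.1A$, while $f(\frac14,1)<-0.40-0.11A$. For
$0.1\le t\le0.9$,
$$
\partial_Zf\le0.36-2.11t+1.8t^2-At(1-t^2)<0,
$$
since this bound is convex in $t$ and negative at both ends. For $t\ge0.9$,
$$
\partial_tf\le A(4t+3t^2-8t^3-1)+0.9<0 .
$$
Hence the minimum lies at $t=1$ or at $Z=1$.

At $t=1$ the wave vector is equivalent to $q_c{\bf c}^*$. We recover the
result of Ref.~\cite{KP}: $\cos\pi q_c=-K_1/4K_2$, or $q_c=0.93$. There
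$f=-1.57$.

At $Z=1$ the wave vector is $q_a{\bf a}^*$. Now $f$ is a quartic in $t$ with
a negative leading coefficient, so it has at most one local minimum. Its
derivative
$$
A(4t+3t^2-8t^3-1)+0.9t-2.11
$$
is negative at $t=0.234$ and positive at $t=0.294$. Therefore, for
{\em every} admissible $A$, $J$ has a second minimum with
\begin{equation}
0.575<q_a<0.595 .
\end{equation}
The observed value is 0.585. The two minima have equal depth at
$A\approx9.7$~kG, where $q_a=0.59$. This is why that value, which lies
inside the proved range, was chosen in (\ref{AB}): the two modulations then
become unstable at nearly the same temperature. Dropping the squares in the
Fourier transform of (\ref{V}) gives
$$
L\ge-(3B_1+3B_2+5B_3)/8-C/2>-8.6\ {\rm kG}.
$$
Since $\min J=-9.0$~kG, no instability of $\rho$ precedes the magnetic ones.
In this model the $a$-modulation near the ordering temperature comes from
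the term $AV_1$, which also helps to stabilize NC at $T=0$.

Several limitations should be stated. The couplings were designed to
stabilize the observed structures and are not derived from the band
structure. Our conditions on them are sufficient, and we do not claim that
they are necessary. For a moment of $10\mu_B$ the set (\ref{AB}) has a
mean-field ordering temperature of about 12~K, twice the observed one. The
torque study~\cite{torque} places the triple point closer to the easy axis
than the data we fitted. It estimates the magnetization of NC as 0.64 of
saturation, below both our 0.769 and the earlier 0.745. It also finds two
more boundaries near the hard axis, which (\ref{H}) does not contain.
Finally, on the transition lines other states can be degenerate with ours,
for example $\uparrow\uparrow\downarrow\uparrow\downarrow$ on the line
(\ref{l1}). Tunneling between the easy directions or magnetoelastic coupling
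may therefore open narrow intermediate phases there.

\begin{center}
Table I. The ground states and their energies.

\smallskip
\begin{tabular}{|l|c|c|l|}
\hline
Phase & Wave vector & $(M_x,M_y)$ & Energy $E$\\
\hline
AF & ${\bf c}^*$ & $(0,0)$ & $u+v-2K_1$\\[2pt]
$\uud$ & $\frac23{\bf c}^*$ & $(\frac13,0)$ & $\frac23(u+v-2S)$\\[2pt]
NC & $\frac47{\bf a}^*$ or $\frac47{\bf b}^*$ & $(\frac57,\frac27)$
 & $\frac47(v-7g)$\\[2pt]
F & $0$ & $(1,0)$ & $0$\\
\hline
\end{tabular}
\end{center}

\end{document}
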